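# A short proof of the eigenfunction estimates and ground state domination for Feynman–Kac semigroups of a class of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaleta and Lőrinczi obtained sharp two-sided estimates of the ground state, and upper bounds on all eigenfunctions, for Feynman–Kac semigroups of symmetric jump Lévy processes under confining Kato-class potentials. We derive these estimates by applying Dynkin's formula to a mollified Lévy density and to two further test functions. The proof involves no boundary Harnack inequality, no counting of jumps and no iteration, and it requires fewer assumptions. We also recover their criteria for ground state domination and intrinsic ultracontractivity, with the optimal threshold time for the former.

*MSC:* 47D08, 60G51. *Keywords:* symmetric Lévy process, Feynman–Kac semigroup, decay of eigenfunctions, Dynkin's formula, ground state domination.

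## 1. Introduction

A process with jumps can return from a distant point to the origin in one move. When its paths are penalized by a potential $V$ growing at infinity, this possibility can decide how fast the eigenfunctions $\varphi_0,\varphi_1,\dots$ of the Feynman–Kac semigroup decay.

Kaleta and Lőrinczi [9] made this precise for symmetric Lévy processes whose jump intensity $\nu$ dominates the intensity of two successive large jumps with the same total displacement. Their main result [9, Theorems 2.3–2.4] states that, for large $|x|$,
$$
|\varphi_n(x)|\le C_n\,\Lambda_V(x)\,\nu(x),\qquad \varphi_0(x)\asymp \Lambda_V(x)\,\nu(x). \tag{1.1}
$$
Here $\Lambda_V(x)$ is the mean time until the process started at $x$ either leaves $B(x,1)$ or is killed by $V$. This extended, among others, the work of Kulczycki and Siudeja [12] on relativistic stable processes. It also led to criteria for intrinsic ultracontractivity in the sense of Davies and Simon [6].

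The proof in [9] has three components. Paths are classified by their jumps between concentric shells. Each jump is controlled through the boundary Harnack estimates of Bogdan, Kumagai and Kwaśnicki [2], which require a hypothesis on Green functions. Finally, a bound by $\nu^{1/2}$ is improved to a bound by $\nu$ in infinitely many steps. The simplest later proof of comparable generality that we know is in [10]. It avoids the classification of paths, but keeps a self-improving iteration and a hypothesis on Green functions.

We replace all three components by one inequality. Let $L$ be the generator of the process, let $\mu$ be $\nu$ with its values in the unit ball replaced by $1$, and let $\rho$ be a mollifier. Away from the origin $L\rho$ is an average of $\nu$, so $|L\rho|\le C\mu$. Since $L$ commutes with convolution,
$$
|L(\rho*g)|=|(L\rho)*g|\le C\,\mu*\mu\le C'\mu\qquad\text{whenever } 0\le g\le\mu . \tag{1.2}
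$$
With $g=\mu$, Dynkin's formula gives the factor $\nu(x)$ in the upper bound. With $g$ equal to $\mu$ outside $B(x,1/2)$ and to zero inside, it gives the factor $\Lambda_V(x)$. Test functions supported near the origin give the lower bound.

The closest precedent for this method is due to Chen and Wang [4, Example 1.2]. For jump kernels with tail $e^{-|x|^\gamma}$ and power potentials, they use the convolution condition to verify an explicit Lyapunov function, and then bound the ground state by means of intrinsic ultracontractivity. Our test functions do not depend on $V$, and intrinsic ultracontractivity need not hold.

Several other ingredients are known. The reduction of eigenfunction decay to hitting times by optional stopping is taken from Carmona, Masters and Simon [3]. Bounding exit distributions through Dynkin's formula and a cut-off function is a standard device, used for instance in [2]. The lower bound is a form of the Ikeda–Watanabe formula [8]. The convolution condition appears in the form $\mu*\mu\le C\mu$ in [11]. Our use of Jensen's inequality in Section 3.5 is borrowed from the path integral proof of the Golden–Thompson–Symanzik inequality; see [14].

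Section 2 contains the assumptions and statements. The proof of (1.1) occupies Sections 3.1–3.4, and Section 3.5 treats ground state domination and intrinsic ultracontractivity. Section 4 gives examples.

## 2. Assumptions and main results

### 2.1. A class of Lévy processes

Let $(X_t)_{t\ge0}$ be a symmetric Lévy process in $\mathbf R^d$, $d\ge1$, with Gaussian coefficient $A$ and Lévy measure $\nu(z)\,dz$. Its generator acts on $f\in C_b^2(\mathbf R^d)$ by
$$
Lf(x)=\sum_{i,j}A_{ij}\,\partial_i\partial_jf(x)+\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\,\nu(z)\,dz .
$$

**Assumption 2.1.** The density $\nu$ is positive and finite on $\{|x|\ge1/2\}$, and there are constants $C_1,C_2$ such that:

1. $C_1^{-1}\nu(y)\le\nu(x)\le C_1\nu(y)$ for $1/2\le|y|\le|x|\le|y|+1$;
2. $\displaystyle\int_{|z|>1,\ |x-z|>1}\nu(x-z)\nu(z)\,dz\le C_2\,\nu(x)$ for $|x|\ge1$.

A Borel function $U$ is in the *Kato class* if $\sup_x\mathbf E^x\int_0^t|U(X_s)|\,ds\to0$ as $t\to0$.

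**Assumption 2.2.** The functions $V_-$ and $V_+\mathbf 1_B$, for every ball $B$, are in the Kato class, and $V(x)\to\infty$ as $|x|\to\infty$.

For a potential $W$ and an open set $D$, put
$$
e_W(t)=e^{-\int_0^tW(X_s)\,ds},\qquad \tau_D=\inf\{t\ge0:X_t\notin D\},\qquad \Lambda_W(x)=\mathbf E^x\int_0^{\tau_{B(x,1)}}e_W(s)\,ds .
$$
In the notation of [9], $\Lambda_W(x)=G^W_{B(x,1)}\mathbf 1(x)$. The Feynman–Kac semigroup is $T_tf(x)=\mathbf E^x[e_V(t)f(X_t)]$.

The last assumption enters only the statements about $L^2$-eigenfunctions.

**Assumption 2.3.** The process has transition densities $p(t,y-x)$, and $p(t_b,\cdot)$ is bounded and strictly positive for some $t_b>0$.

The eigenfunctions are defined through the standard theory of Feynman–Kac semigroups; see [5, Section 3.2], [7] and [13, Theorem XIII.43]. Under Assumptions 2.1–2.3 the operators $T_t$, $t>0$, are symmetric and compact on $L^2(\mathbf R^d)$, and they map bounded functions to continuous ones. There is an orthonormal basis of bounded continuous functions $\varphi_n$ with $T_t\varphi_n=e^{-\lambda_nt}\varphi_n$ everywhere, where $\lambda_0<\lambda_1\le\cdots$. The ground state $\varphi_0$ is strictly positive.

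Our assumptions follow from those of [9]. We do not use Assumption 2.1(1) of that paper for $r<1/2$, its Assumption 2.1(2), or its Assumption 2.3 on Green functions.

Unnumbered constants are positive and may change from line to line. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$, and $\|\cdot\|_\infty$ for the supremum norm.

### 2.2. Estimates of $\lambda$-subaveraging functions

Let $\lambda\in\mathbf R$. A Borel function $\varphi\ge0$ is *$\lambda$-subaveraging* if $\varphi\le e^{\lambda t}T_t\varphi$ everywhere, for all $t>0$. The next two theorems contain [9, Theorems 2.1–2.2].

**Theorem 2.1.** *Under Assumptions 2.1–2.2 there is $C=C(X,V,\lambda)$ such that every bounded $\lambda$-subaveraging function satisfies*
$$
\varphi(x)\le C\,\|\varphi\|_\infty\,\nu(x),\qquad |x|\ge1 .
$$

**Theorem 2.2.** *Under Assumptions 2.1–2.2 there are $C=C(X,V,\lambda)$, $c=c(X)$ and $R=R(V,\lambda)$ with the following property. Let $\varphi$ be a Borel function with $\varphi=e^{\lambda t}T_t\varphi$ everywhere, for all $t>0$, and let $|x|\ge R$.*

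1. *If $\varphi$ is bounded, then $|\varphi(x)|\le C\,\|\varphi\|_\infty\,\Lambda_V(x)\,\nu(x)$.*
2. *If $\varphi\ge0$, then $\varphi(x)\ge c\,\Lambda_V(x)\,\nu(x)\int_{B(0,1)}\varphi(z)\,dz$.*

### 2.3. Eigenfunction estimates

The main theorem contains [9, Theorems 2.3–2.4].

**Theorem 2.3 (Eigenfunction and ground state estimates).** *Under Assumptions 2.1–2.3, for all $n\ge0$ and $\eta\in\mathbf R$ there are $C$ and $R$, depending on $X,V,n,\eta$, such that*
$$
|\varphi_n(x)|\le C\,\Lambda_{V+\eta}(x)\,\nu(x),\qquad |x|\ge R .
$$
*For $n=0$ they can be chosen so that*
$$
C^{-1}\Lambda_{V+\eta}(x)\,\nu(x)\le\varphi_0(x)\le C\,\Lambda_{V+\eta}(x)\,\nu(x),\qquad |x|\ge R .
$$

**Corollary 2.1.** *Under the same assumptions, $|\varphi_n|\le C(X,V,n)\,\varphi_0$ on $\mathbf R^d$. Moreover, for large $|x|$,*
$$
\frac{C^{-1}\,\nu(x)}{\sup_{B(x,1)}V}\le\varphi_0(x)\le\frac{C\,\nu(x)}{\inf_{B(x,1)}V}.
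$$

### 2.4. Intrinsic ultracontractivity and ground state domination

Let $t>0$. The semigroup is *$t$-ground state dominated* ($t$-GSD) if $T_t\mathbf 1\le C\varphi_0$ on $\mathbf R^d$. It is *$t$-intrinsically ultracontractive* ($t$-IUC) if $|T_tf|\le C\|f\|_2\,\varphi_0$ almost everywhere, for all $f\in L^2(\mathbf R^d)$.

The next theorem is essentially [9, Theorem 2.5]. Its proof there is already short, and we include a version for completeness.

**Theorem 2.4 (IUC and GSD).** *Under Assumptions 2.1–2.3, $t$-IUC implies $2t$-GSD. If $p(s,\cdot)$ is bounded, then $t$-GSD implies $(t+s)$-IUC.*

**Theorem 2.5 (Sufficient and necessary conditions).** *Let Assumptions 2.1–2.3 be in force.*

1. *If $V(x)\ge\kappa\,|\log\nu(x)|$ for some $\kappa>0$ and all large $|x|$, then the semigroup is $t$-GSD for every $t>1/\kappa$.*
2. *If the semigroup is $t$-GSD, then for every $\varepsilon>0$,*
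$$
t\sup_{B(x,\varepsilon)}V-|\log\nu(x)|\longrightarrow\infty\qquad\text{as }|x|\to\infty .
$$

This improves [9, Theorem 2.6], which has the time $4/\kappa$ in (1) and the conclusion $2t\sup_{B(x,\varepsilon)}V\ge|\log\nu(x)|$ in (2). Letting $\kappa\to\infty$ and $t\to0$, respectively, gives [9, Theorem 2.7]. Example 4.1 shows that the range $t>1/\kappa$ cannot be enlarged.

## 3. Proofs

### 3.1. Preliminary results

We use three textbook tools. The first is Khasminskii's lemma [5, Proposition 3.8]:
$$
M(t):=\sup_x\mathbf E^x\Big[e^{\int_0^tV_-(X_s)\,ds}\Big]<\infty,\qquad t>0 . \tag{3.1}
$$
It applies equally to $2V$. The second is the strong Markov property. For a stopping time $S\le t$ and a bounded or nonnegative Borel function $f$, it gives
$$
T_tf(x)=\mathbf E^x\big[e_V(S)\,(T_{t-S}f)(X_S)\big]. \tag{3.2}
$$

The third is Dynkin's formula. From now on $W$ is either a constant or $V$ plus a constant. If $W\ge0$ on an open set $D$, $f\in C_b^2(\mathbf R^d)$ and $S=t\wedge\tau_D$, then
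$$
\mathbf E^x\big[e_W(S)f(X_S)\big]=f(x)+\mathbf E^x\int_0^Se_W(s)\,(Lf-Wf)(X_s)\,ds . \tag{3.3}
$$
Local singularities of $W$ cause no difficulty here. By Itô's formula, $N_s=f(X_s)-\int_0^sLf(X_u)\,du$ is a martingale, bounded on bounded time intervals. By Assumption 2.2, $e_W$ is almost surely continuous and locally of finite variation. Integration by parts gives (3.3), because $e_W\le1$ on $[0,S]$ and so $\int_0^Se_W\,dN$ has mean zero.

Define the integrable function
$$
\mu(x)=\begin{cases}1,&|x|<1,\\ \nu(x),&|x|\ge1.\end{cases}
$$

**Lemma 3.1.** *The function $\mu$ is bounded and vanishes at infinity. With $C=C(X)$,*
$$
\mu(x)\le C\mu(y)\quad\text{for }|x-y|\le1,\qquad\text{and}\qquad \mu*\mu\le C\mu .
$$

*Proof.* By Assumption 2.1(1), $\mu\asymp1$ on $B(0,2)$. Two points at distance at most $1$ either both lie in $B(0,2)$, or both lie outside $B(0,1)$, where Assumption 2.1(1) applies. This proves the first inequality. Averaging it over $y$ gives $\mu(x)\le C\int_{B(x,1)}\mu$, so $\mu$ is bounded and vanishes at infinity.

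For $|x|<1$ we have $\mu*\mu(x)\le\|\mu\|_\infty\|\mu\|_1$. For $|x|\ge1$, the regions $|z|\le1$ and $|x-z|\le1$ contribute at most $C\mu(x)$ to $\int\mu(x-z)\mu(z)\,dz$, by the first inequality. Assumption 2.1(2) bounds the rest. ∎

**Lemma 3.2.** *If $\eta\in\mathbf R$ and $V\ge2|\eta|$ on $B(x,1)$, then $\frac12\Lambda_V(x)\le\Lambda_{V+\eta}(x)\le2\Lambda_V(x)$.*

*Proof.* Put $a=|\eta|$ and $W=\min(V,V+\eta)$. The two potentials are then $W$ and $W+a$, and $W\ge a$ on $B(x,1)$. Clearly $\Lambda_{W+a}\le\Lambda_W$. For $t<\tau_{B(x,1)}$,
$$
e_W(t)=e_W(t)\Big(e^{-at}+\int_0^tae^{-as}\,ds\Big)\le e_{W+a}(t)+\int_0^te_{W+a}(s)\,ae^{-a(t-s)}\,ds .
$$
Integrating over $t<\tau_{B(x,1)}$ and taking expectations gives $\Lambda_W(x)\le2\Lambda_{W+a}(x)$. ∎

### 3.2. Hitting and exit estimates

Fix $\rho\in C_c^\infty(B(0,1/2))$ with $\rho\ge0$ and $\int\rho=1$, and set
$$
w=\rho*\mu .
$$
This function is continuous and strictly positive, and $w\asymp\mu$ by Lemma 3.1. The following lemma is the key step.

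**Lemma 3.3.** *There is $K=K(X)>0$ such that, for every Borel function $g$ with $0\le g\le\mu$, we have $\rho*g\in C_b^2(\mathbf R^d)$ and*
$$
|L(\rho*g)|\le Kw .
$$

*Proof.* The function $L\rho$ is bounded. If $|y|\ge1$, then $\rho$ vanishes near $y$, so by Assumption 2.1(1),
$$
0\le L\rho(y)=\int\rho(z)\,\nu(z-y)\,dz\le C_1\nu(y).
$$
Hence $|L\rho|\le C\mu$. As $g$ is integrable, $\rho*g\in C_b^2(\mathbf R^d)$. The second differences of $\rho$ with step $z$ are bounded by $C(1\wedge|z|^2)$, so Fubini's theorem gives $L(\rho*g)=(L\rho)*g$. By Lemma 3.1, $|L(\rho*g)|\le C\,\mu*\mu\le Kw$. ∎

Let $\sigma_r=\inf\{t\ge0:|X_t|\le r\}$.

**Lemma 3.4.** *For all $x\in\mathbf R^d$ and $r,t>0$,*
$$
\mathbf E^x\big[e^{-K\sigma_r}\big]\le C(X,r)\,\mu(x),\qquad \mathbf E^x[\mu(X_t)]\le C(X)\,e^{Kt}\mu(x).
$$

*Proof.* Lemma 3.3 gives $Lw-Kw\le0$. By (3.3), $\mathbf E^x[e^{-KS}w(X_S)]\le w(x)$ for $S=t\wedge\tau_D$ and any open set $D$. For $D=\{|y|>r\}$ this yields
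$$
\min_{|y|\le r}w(y)\cdot\mathbf E^x\big[e^{-K\sigma_r};\,\sigma_r\le t\big]\le w(x).
$$
Letting $t\to\infty$ proves the first bound. The choice $D=\mathbf R^d$ proves the second. ∎

**Lemma 3.5.** *Let $|x|\ge3$, $B=B(x,1)$ and $\tau=\tau_B$. Suppose that $W\ge0$ on $B$. Then:*

1. $\mathbf E^x[e_W(\tau)\,\mu(X_\tau)]\le C(X)\,\Lambda_W(x)\,\nu(x)$;
2. $\mathbf E^x[e_W(\tau)\,h(X_\tau)]\ge C_1^{-2}\,\Lambda_W(x)\,\nu(x)\int_{B(0,1)}h(z)\,dz$ *for every Borel function $h\ge0$.*

*Proof.* The process leaves $B$ no later than at its first jump longer than $2$. Hence $\mathbf E^x\tau<\infty$.

(1) Let $f=\rho*(\mu\mathbf 1_{B(x,1/2)^c})$. Then $f\ge0$, $f(x)=0$, and $f=w$ outside $B$. By Lemmas 3.3 and 3.1,
$$
Lf-Wf\le Kw\le C\nu(x)\qquad\text{on }B .
$$
Formula (3.3) and Fatou's lemma give $\mathbf E^x[e_W(\tau)w(X_\tau)]\le C\nu(x)\Lambda_W(x)$. Since $w\asymp\mu$, this proves (1).

(2) Let $f\in C_c^\infty(B(0,1))$. For $y\in B$ we have $f(y)=0$ and $Lf(y)=\int f(z)\nu(z-y)\,dz$. Letting $t\to\infty$ in (3.3), we get by dominated convergence
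$$
\mathbf E^x\big[e_W(\tau)f(X_\tau)\big]=\mathbf E^x\int_0^\tau e_W(s)\int f(z)\,\nu(z-X_s)\,dz\,ds .
$$
Two applications of Assumption 2.1(1) show that
$$
C_1^{-2}\nu(x)\le\nu(z-y)\le C_1^2\nu(x),\qquad y\in B,\ |z|<1 .
$$
Both sides of the identity are therefore integrals of $f$ against finite measures on $B(0,1)$, and these measures coincide. So the identity holds for $f=h\mathbf 1_{B(0,1)}$, and the lower bound on $\nu(z-y)$ gives (2). ∎

### 3.3. Estimates of $\lambda$-subaveraging functions

*Proof of Theorem 2.1.* Put $W=V-\lambda$ and choose $r$ such that $W\ge K$ on $\{|y|>r\}$. Since $\varphi$ is only assumed to be Borel, we stop at integer times.

By the Markov property and (3.1), the sequence $e_W(k)\varphi(X_k)$, $k=0,1,\dots$, is a submartingale. Let $S=\sigma_r\wedge n$ with $n\in\mathbf N$. Optional stopping at the bounded integer-valued stopping time $\lceil S\rceil$ gives
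$$
\varphi(x)\le\|\varphi\|_\infty\,\mathbf E^x\big[e_W(\lceil S\rceil)\big]
\le\|\varphi\|_\infty\,\mathbf E^x\Big[e^{-KS}\,e^{\int_S^{S+1}W_-(X_s)\,ds}\Big].
$$
By the strong Markov property at $S$, the last expectation is at most $e^{|\lambda|}M(1)\,\mathbf E^x[e^{-KS}]$. Letting $n\to\infty$ and using Lemma 3.4, we obtain
$$
\varphi(x)\le C(X,V,\lambda)\,\|\varphi\|_\infty\,\mu(x),\qquad x\in\mathbf R^d . \tag{3.4}
$$
∎

*Proof of Theorem 2.2.* Choose $R\ge3$ such that $V\ge2|\lambda|$ on $\{|y|>R-1\}$. Let $|x|\ge R$, $\tau=\tau_{B(x,1)}$ and $W=V-\lambda$. Then $W\ge0$ on $B(x,1)$, and $\frac12\Lambda_V(x)\le\Lambda_W(x)\le2\Lambda_V(x)$ by Lemma 3.2. Inserting $T_s\varphi=e^{-\lambda s}\varphi$ into (3.2) gives
$$
\varphi(x)=\mathbf E^x\big[e_W(t\wedge\tau)\,\varphi(X_{t\wedge\tau})\big],\qquad t>0 .
$$
Now let $t\to\infty$.

(1) If $\varphi$ is bounded, then $|\varphi|$ is $\lambda$-subaveraging. Dominated convergence, (3.4) and Lemma 3.5(1) yield
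$$
|\varphi(x)|\le C\|\varphi\|_\infty\,\mathbf E^x\big[e_W(\tau)\mu(X_\tau)\big]\le C\|\varphi\|_\infty\,\Lambda_V(x)\,\nu(x).
$$

(2) If $\varphi\ge0$, Fatou's lemma and Lemma 3.5(2) yield
$$
\varphi(x)\ge\mathbf E^x\big[e_W(\tau)\varphi(X_\tau)\big]\ge\frac1{2C_1^2}\,\Lambda_V(x)\,\nu(x)\int_{B(0,1)}\varphi(z)\,dz .
$$
∎

### 3.4. Eigenfunction estimates

*Proof of Theorem 2.3.* Apply Theorem 2.2(1) to $\varphi_n$ with $\lambda=\lambda_n$, and Theorem 2.2(2) to $\varphi_0>0$ with $\lambda=\lambda_0$. For large $|x|$, Lemma 3.2 allows us to replace $\Lambda_V$ by $\Lambda_{V+\eta}$. ∎

*Proof of Corollary 2.1.* The bound $|\varphi_n|\le C\varphi_0$ holds outside a ball by Theorem 2.3. It holds inside the ball because $\varphi_n$ is bounded and $\varphi_0$ is continuous and positive.

By right continuity of paths, there is $s>0$ with $\mathbf P^0(\tau_{B(0,1)}>s)\ge1/2$. If $1\le a\le V\le b\le\infty$ on $B(x,1)$, then
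$$
\frac{1-e^{-s}}{2b}\le\frac12\int_0^se^{-bu}\,du\le\Lambda_V(x)\le\frac1a . \tag{3.5}
$$
Together with Theorem 2.3, this gives the second assertion. ∎

### 3.5. Intrinsic ultracontractivity and ground state domination

*Proof of Theorem 2.4.* Suppose that $t$-IUC holds. By (3.4), $\varphi_0$ is integrable. For $0\le f\in L^2$, symmetry gives
$$
\int f\,T_t\mathbf 1\,dx=\int T_tf\,dx\le C\|\varphi_0\|_1\|f\|_2 .
$$
Thus $T_t\mathbf 1\in L^2$, and $T_{2t}\mathbf 1=T_t(T_t\mathbf 1)\le C\varphi_0$ almost everywhere. By continuity this holds everywhere.

Now suppose that $t$-GSD holds and $p(s,\cdot)$ is bounded. The Cauchy–Schwarz inequality and (3.1) for $2V$ give
$$
|T_sf(x)|^2\le\mathbf E^x[e_{2V}(s)]\;\|p(s,\cdot)\|_\infty\|f\|_2^2\le C\|f\|_2^2 .
$$
Hence $|T_{t+s}f|\le C\|f\|_2\,T_t\mathbf 1\le C\|f\|_2\,\varphi_0$. ∎

*Proof of Theorem 2.5.* (1) Fix $t>1/\kappa$, and choose $r\ge1$ such that $V\ge\kappa|\log\nu|$ on $\{|y|>r\}$. Let $u\in[1/\kappa,t]$. Then $V\ge0$ and $e^{-uV}\le\mu$ on that set. On the event $\{\sigma_r>u\}$, Jensen's inequality gives
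$$
e_V(u)\le\frac1u\int_0^ue^{-uV(X_s)}\,ds\le\frac1u\int_0^u\mu(X_s)\,ds .
$$
On $\{\sigma_r\le u\}$ we use $e_V(\sigma_r)\le1$, the strong Markov property and (3.1). Since $\mathbf P^y(\sigma_r\le t)\le e^{Kt}\,\mathbf E^y[e^{-K\sigma_r}]$, Lemma 3.4 yields
$$
T_u\mathbf 1(y)\le\frac1u\int_0^u\mathbf E^y[\mu(X_s)]\,ds+M(t)\,\mathbf P^y(\sigma_r\le t)\le C\mu(y), \tag{3.6}
$$
uniformly in $y\in\mathbf R^d$ and $u\in[1/\kappa,t]$.

Let $|x|\ge r+2$, $\tau=\tau_{B(x,1)}$ and $\delta=t-1/\kappa$. Apply (3.2) with $S=\delta\wedge\tau$, followed by (3.6) and Lemma 3.1:
$$
T_t\mathbf 1(x)\le C\,\mathbf E^x\big[e_V(\tau)\mu(X_\tau)\big]+C\,\nu(x)\,\mathbf E^x\big[e_V(\delta);\,\tau>\delta\big].
$$
Since $e_V$ is nonincreasing on $[0,\tau]$, the last expectation is at most $\Lambda_V(x)/\delta$. By Lemma 3.5(1) and Theorem 2.3,
$$
T_t\mathbf 1(x)\le C\Lambda_V(x)\nu(x)\le C\varphi_0(x)
$$
for large $|x|$. On bounded sets, $T_t\mathbf 1\le M(t)$ and $\varphi_0$ is bounded away from zero. This proves $t$-GSD.

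(2) We first check that $q:=\mathbf P^0(\tau_{B(0,\varepsilon)}>t)$ is positive. Let $D=B(0,\varepsilon/2)$ and $m(s)=\int_D\mathbf P^y(\tau_D>s)\,dy$. The semigroup of the process killed on leaving $D$ is symmetric, by Hunt's switching identity [1, Chapter II]. Therefore
$$
m(2s)=\int_D\mathbf P^y(\tau_D>s)^2\,dy\ge \frac{m(s)^2}{|D|} .
$$
As $m(s)\to|D|$ for $s\to0$, it follows that $m(t)>0$. Since $D\subset B(y,\varepsilon)$ for $y\in D$, we get $q\ge m(t)/|D|>0$.

Keeping only the paths that stay in $B(x,\varepsilon)$, we obtain from $t$-GSD and Theorem 2.3 that
$$
q\,e^{-t\sup_{B(x,\varepsilon)}V}\le T_t\mathbf 1(x)\le C\,\Lambda_V(x)\,\nu(x)
$$
for large $|x|$. There $\nu(x)<1$ by Lemma 3.1, and $\Lambda_V(x)\to0$ by (3.5). Taking logarithms proves (2). ∎

## 4. Discussion of examples

**Example 4.1 (Rotationally symmetric stable processes).** Let $\nu(x)=c|x|^{-d-\alpha}$ with $0<\alpha<2$. Assumption 2.1(2) holds because one of $|z|$ and $|x-z|$ is at least $|x|/2$. Let $V$ be locally bounded and equal to $\kappa|\log\nu|$ outside a ball. By Corollary 2.1,
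$$
\varphi_0(x)\asymp\frac1{|x|^{d+\alpha}\log|x|}\qquad\text{for large }|x| .
$$
By Theorem 2.5, the semigroup is $t$-GSD if and only if $t>1/\kappa$.

**Example 4.2 (Relativistic stable processes).** For $m>0$ and $0<\alpha<2$ we have $\nu(x)\asymp e^{-m^{1/\alpha}|x|}|x|^{-(d+\alpha+1)/2}$ on $\{|x|\ge1/2\}$, and our assumptions on the process hold; see [9, Section 4.1]. For $V(x)=a|x|$ with $a>0$, we get $\varphi_0(x)\asymp\nu(x)/|x|$ at infinity. The semigroup is $t$-GSD if and only if $t>m^{1/\alpha}/a$.

**Example 4.3 (Irregular small jumps).** Let
$$
\nu(z)=|z|^{-d-\alpha}+\big||z|-\tfrac14\big|^{-1/2}\,\mathbf 1_{\{|z|<1/2\}} .
$$
The process is the sum of a stable process and an independent compound Poisson process, so Assumptions 2.1 and 2.3 hold. Thus (1.1) is valid for every $V$ satisfying Assumption 2.2. This process is not covered by [9], because $\nu$ is unbounded near the sphere $|z|=1/4$.
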